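\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newcommand*\R{\mathbb R}
\newcommand*\Z{\mathbb Z}
\newcommand*\T{\mathbb T}
\newcommand*\Sp{\mathbb S}
\newcommand*\eps{\epsilon}
\newcommand*\bx{\mathbf x}
\newcommand*\bn{\mathbf n}
\newcommand*\rr{\mathsf r}
\newcommand*\av[1]{\langle #1\rangle}
\newcommand*\cpmc{\ensuremath{\mathrm C_+\mathrm{MC}}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{quest}{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Periodic and turbulent solutions near the static cylinder]{Periodic and turbulent solutions near the static cylinder for the Lorentzian constant-positive-mean-curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C42; Secondary 35B10, 35B35, 35L72, 37K55, 53C50}

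\begin{abstract}
We study time-like hypersurfaces of constant positive mean curvature in $\R^{1,d+1}$, $d\ge2$, near the static cylinder $\R\times\Sp^d$, where waves do not decay. Wong asked in 2014 whether the cylinder is orbitally stable on any non-trivial set of perturbations. We show that it is, for every $d\geq2$. Each zonal harmonic of large degree gives rise to a family of real-analytic, embedded, time-periodic solutions, parametrised by a set of amplitudes of asymptotically full measure. We also show that in $\R^{1,3}$ codimension one stability fails: arbitrarily small smooth data can develop arbitrarily large curvature while the hypersurface stays $C^1$ close to the cylinder. Both results come from comparing the frequency of an oscillation with the frequency at which light circles the bubble. The first is proved by a Newton scheme in conformal gauge, the second by the vector field method.
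\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}
This paper concerns time-like hypersurfaces of the Minkowski space $\R^{1,d+1}$, $d\ge2$, whose mean curvature $H$ is a positive constant (``\cpmc''). Such a hypersurface is the history of a relativistic bubble, pulled inward by surface tension and pushed outward by a constant pressure \cite{AC79}. The two forces balance on the \emph{static cylinder} $\R\times\Sp^d$. We scale its radius to $1$, so that $H=d$. Nearby solutions are graphs $|x|=1+u(t,x/|x|)$, where $u$ solves the Euler--Lagrange equation of
\begin{equation}\label{eq:lag}
\mathfrak L=-(1+u)^d\sqrt{1-u_t^2+(1+u)^{-2}|\nabla u|^2}+\frac d{d+1}(1+u)^{d+1}.
\end{equation}
This is a quasilinear wave equation on $\R\times\Sp^d$. Its linearisation is $-u_{tt}+\Delta u+du=0$, and spherical harmonics of degree $\ell$ have frequency $\nu_\ell$, where
\begin{equation}\label{eq:freq}
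\nu_\ell^2=(\ell-1)(\ell+d)=(\ell+\lambda)^2-(\lambda+1)^2,\qquad \lambda=\frac{d-1}2.
\end{equation}
There is one growing mode, with $\ell=0$. The modes with $\ell=1$ are translations and boosts. All the others oscillate without decay.

Wong \cite{Won14} classified the spherically symmetric solutions and found that the cylinder separates those that collapse from those that expand. He proved that the expanding ones are stable, and left open the following problem (Question~1 in \cite{Won14}).

\begin{quest}\label{q:1}
Is the cylinder orbitally stable on some set of perturbations other than those produced by symmetries?
\end{quest}

He answered it in spherical symmetry, where the stable set has codimension one. Since there is only one growing mode, it is natural to ask for more.

\begin{quest}\label{q:2}
Without symmetry, is the cylinder orbitally stable on a set of codimension one?
\end{quest}

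We answer Question~\ref{q:1} positively for every $d\ge2$, and Question~\ref{q:2} negatively in the physical case $d=2$.

\subsection{Some known results for membranes}
For vanishing mean curvature, hyperplanes are stable \cite{Bre02,Lin04}. The catenoid has one growing mode and is stable in codimension one; see \cite{DKSW16}, which motivated Question~\ref{q:1}, and \cite{LOS22,Tan24} for higher dimensions. These theorems rest on dispersion, and Wong's theorem rests on expansion. The cylinder offers neither. When the slices are compact and $H=0$, the known results go the other way: closed strings in $\R^{1,2}$ and axially symmetric membranes cannot stay smooth for all time \cite{NT13,Won18}. We know of no earlier example, for $d\geq 2$, of a non-round \cpmc\ hypersurface that stays near the cylinder forever.

\subsection{Waves on compact spaces}
A better guide is anti-de Sitter space. There numerical work finds both a turbulent instability \cite{BR11} and time-periodic solutions \cite{MR13}, and instability has been proved for massless Vlasov matter \cite{Mos23}. Periodic solutions of \emph{semilinear} wave equations have been constructed on intervals \cite{CW93,BB06} and on spheres \cite{BBP10,CS22,BLS23,Sil24,FM26}. For \emph{quasilinear} equations in one space dimension there are reducibility theorems \cite{BFPT24,CS25}, periodic sound waves \cite{TY23}, and the recent KAM theorem of Xue \cite{Xue26}.

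These results do not cover \eqref{eq:lag}. The equation is quasilinear, and under axial symmetry its coefficients are singular at the poles. It also has no mass or other parameter that could be used to remove resonances. In fact the condition $\nu_\ell=j\nu_n$ is a Pell equation in $(j,\ell)$, so the kernel at the bifurcation point is infinite dimensional.

\subsection{Main results and outline of paper}
Let $P_n$ be the zonal harmonic of degree $n$ on $\Sp^d$, equal to $1$ at the north pole. We write $\partial$ for a space-time derivative.

\begin{thm}\label{thm:periodic}
Let $d\ge2$. For every sufficiently large $n$ there is a measurable set $\mathcal E_n\subset(0,1)$ with
\[ |(0,\eps)\setminus\mathcal E_n|=O(\eps^2)\qquad\text{as }\eps\to0 \]
and the following property. For each $\eps\in\mathcal E_n$ there is a real-analytic, axially symmetric function $u_\eps$ on $\R\times\Sp^d$, of period $2\pi/\nu$ in $t$, whose graph has constant mean curvature $d$. Moreover $\nu=\nu_n+O(\eps^2)$ and
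\[ u_\eps=\eps\cos(\nu t)P_n+O(\eps^2)\qquad\text{in }C^k(\R\times\Sp^d)\text{ for every }k. \]
\end{thm}

For fixed $n$, the Cauchy data of the $u_\eps$ form an invariant set accumulating at the cylinder. On this set the solution is bounded for all time, in every $C^k$, by a multiple of the size of its data. None of these hypersurfaces is a Poincar\'e image of a spherically symmetric one, since such an image either has round slices or drifts to infinity. This answers Question~\ref{q:1}.

For $d=2$ the growing mode has Cauchy data $(u,u_t)=(1,\sqrt2)$.

\begin{thm}\label{thm:turb}
Let $d=2$. There are $\eta,a_0>0$ such that the following hold for every integer $k$ and every $\delta>0$.
\begin{enumerate}
\item There is a smooth solution $u$ on some $[0,T]\times\Sp^2$ with
\[ \|(u,u_t)(0)\|_{C^k}\le\delta,\qquad \max(|u|+|\partial u|)\le\delta,\qquad \max|\partial^2u|\ge1/\delta. \]
\item There is a continuous curve of smooth Cauchy data $\Gamma(a)$, $|a|\le a_0$, with $\|\Gamma(a)-(a,\sqrt2a)\|_{C^k}\le\delta$, no point of which generates a solution with $\|u\|_{C^2([0,\infty)\times\Sp^2)}\le\eta$.
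\end{enumerate}
\end{thm}

Any continuous graph over a complement of the growing mode, passing through the cylinder, meets these curves at arbitrarily small data. So (2) answers Question~\ref{q:2}. The data are invariant under $x\mapsto-x$, so drift of the bubble plays no role. We do not prove that a singularity forms.

Both theorems are governed by the light rays that run from pole to pole. When $d=2$ the quadrupole mode has $\nu_2=2$ and resonates with these rays, so that waves are compressed exponentially in time. Section~\ref{sec:turb} turns this into Theorem~\ref{thm:turb}, starting from the approximate solutions of Section~\ref{sec:formal}. For linear waves in a vibrating cavity the mechanism is classical \cite{CK95}. Cascades driven by a low mode have been proved for one-dimensional dispersive equations by positive commutators \cite{MM26,LMMT26}, and our multipliers are a geometric counterpart of that method.

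The remaining sections do not use Section~\ref{sec:turb} and prove Theorem~\ref{thm:periodic}. In Section~\ref{sec:gauge} we prescribe the ratio $\omega$ between the frequency of the oscillation and that of the light rays, and we parametrise the hypersurface conformally. The Jacobi operator then becomes that of the cylinder plus a regular potential. Straightening characteristics is a familiar device \cite{IPT05,BFPT24,CS25}, and the importance of the frequency ratio is also stressed in \cite{Xue26}.

Section~\ref{sec:twist} contains the main new estimate: $\omega^2=\nu_n^2+\beta\eps^2+\cdots$ with $\beta\gtrsim n^3$, in every dimension. This shift is large enough to split all the Pell resonances at once. After fixing notations in Section~\ref{sec:not}, we invert the linearised operator in Section~\ref{sec:lin} by a method of Berti and Bolle \cite{BB06}. Section~\ref{sec:main} runs a Newton scheme with approximate inverse, in the manner of Zehnder \cite{Zeh75}.

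\section{Axially symmetric formal solutions}\label{sec:formal}
Let $\T=\R/2\pi\Z$ and let $\sigma$ be the polar angle. We identify axially symmetric functions on $\Sp^d$ with even functions of $\sigma\in\T$. For functions of $(\theta,\sigma)$, the mean over the flat torus $\T^2$ is $\av f$, and $(f,g)$ is the $L^2$ product on $\T\times\Sp^d$ with its probability measure. The facts about $P_\ell$ that we need are collected in Appendix~\ref{app}.

Fix $n\ge2$ and put
\[ \mathbb I=\{s=(j,\ell):j,\ell\ge0,\ \ell\equiv nj \bmod 2\},\qquad e_s=\cos(j\theta)P_\ell,\qquad e_*=e_{(1,n)}. \]
The $e_s$ span the trigonometric polynomials that are even in each variable and invariant under
\begin{equation}\label{eq:shift}
(\theta,\sigma)\mapsto(\theta+n\pi,\sigma+\pi).
\end{equation}
When $\theta=\nu_nt$, the linearised operator multiplies $e_s$ by the \emph{integer} $D^0_s=\nu_n^2j^2-\nu_\ell^2$. Let $\mathcal R=\{s\in\mathbb I:D_s^0=0\}$. It contains $(1,n)$ and no index with $j=0$.

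\begin{lem}\label{lem:pell}
If $d=n=2$, then $\mathcal R=\{(1,2)\}$. For any $d$ and large $n$, the number $\nu_n$ is a quadratic irrational, and distinct elements of $\mathcal R$ satisfy $|j-j'|\gtrsim_d n$.
\end{lem}
\begin{proof}
For $d=n=2$ the equation $D^0_s=0$ reads $(2\ell+1-4j)(2\ell+1+4j)=9$, whose solutions are $(1,2)$ and $(0,1)\notin\mathbb I$. In general write
\begin{equation}\label{eq:eta}
\nu_\ell=\ell+\lambda-\eta_\ell,\qquad \eta_\ell=\frac{(\lambda+1)^2}{\ell+\lambda+\nu_\ell}\qquad(\ell\ge1).
\end{equation}
The $\eta_\ell$ are positive, decreasing and $O(1/\ell)$. So $\nu_n$ is not an integer for large $n$, although its square is. If $(j,\ell),(j',\ell')\in\mathcal R$ with $j<j'$, then $n\le\ell<\ell'$ and
\[ (j'-j)\eta_n+\eta_\ell-\eta_{\ell'}=(j'-j)(n+\lambda)-(\ell'-\ell)\in\tfrac12\Z. \]
The left side is positive and at most $(j'-j+1)\eta_n$.
\end{proof}

\begin{prop}\label{prop:formal}
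Suppose that $(1,n)$ is the only element of $\mathcal R$ with $j\le N$. Then there are an even polynomial $\nu^2=\nu_n^2+\alpha\eps^2+\cdots$ and a function $U=\sum_{k=1}^N\eps^ku_k(\theta,\sigma)$ such that the graph of $U(\nu t,\sigma)$ has $H=d+O(\eps^{N+1})$. Here $u_1=e_*$, and $u_k$ is a combination of the $e_s$ with $j\le k$, $j\equiv k\bmod2$ and $\ell\le kn$.
\end{prop}
\begin{proof}
The Taylor coefficients of the equation are built from products, $\Delta$, $\nabla f\cdot\nabla g$ and an even number of time derivatives. By induction the equation at order $\eps^k$ is $D^0u_k+\alpha_{k-1}e_*=f_k$. Here $\alpha_{k-1}$ is the coefficient of $\eps^{k-1}$ in $\nu^2$, and $f_k$ is a known combination of the stated type. Choose $\alpha_{k-1}$ to match the $e_*$ component of $f_k$, which vanishes for even $k$, and invert $D^0$ on the rest.
\end{proof}

\section{Resonant light rays as stability obstacle}\label{sec:turb}
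In this section $d=n=2$, and all functions are axially symmetric and even across the equator. The notation introduced here is not used later. We use the standard local theory of quasilinear wave equations \cite[Chapter~6]{Hor97}: smooth solutions exist locally, are unique in domains of dependence, depend continuously on the data, and can be continued while their $C^2$ norm stays bounded and the equation stays uniformly hyperbolic.

\subsection{Normal graphs}
Fix $N\ge90$ and put $\rr=\eps^N$. Let $M_U$ be the graph given by Proposition~\ref{prop:formal} at order $N+2$. We take $\eps$ small depending on $N$, and the implicit constants are then independent of $N$. We use $t=\theta/2$ as time on $M_U$. Its metric $g$ and second fundamental form $A$ satisfy, in every $C^k$,
\[ g=-dt^2+(1+2\eps u_1)g_{\Sp^2}+O(\eps^2),\qquad |A|^2=2+8\eps u_1+O(\eps^2), \]
where $u_1=\cos2t\,P_2$ and $P_2=\frac14+\frac34\cos2\sigma$. The second formula holds because $|A|^2$ has first variation $-2(\Delta+2)u_1$.

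The graph of $v$ in the normal direction over $M_U$ has $H=2$ exactly when
\begin{equation}\label{eq:v}
(g^{\alpha\beta}-h^{\alpha\beta})\nabla_\alpha\nabla_\beta v+|A|^2v=\mathcal Q+R.
\end{equation}
Here $R$ is the error of $M_U$, so $|R|+|\partial R|\le\eps^2\rr$. The terms $h$ and $\mathcal Q$ are smooth functions of position, $v$ and $\partial v$, with
\[ h=O(|v|+|\partial v|^2),\qquad \mathcal Q=O(|v|^2+|\partial v|^2). \]
There is no term in $h$ linear in $\partial v$, because in normal coordinates the area element is even in $\partial v$.

Let $\|v\|_k$ and $\|v\|_{C^k}$ be the $L^2$ and supremum norms, at time $t$, of all space-time derivatives of order at most $k$. Put
\[ \varsigma=\eps^2+\|v\|_{C^1}(1+\|v\|_{C^2}), \]
so that $|h|+|\partial h|\lesssim\varsigma$.

\subsection{The low norm}
Write $v=\bar v+v^\perp$, where $\bar v$ is the mean over $\Sp^2$, and put $v_\pm=\partial_t\bar v\pm\sqrt2\,\bar v$.

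\begin{lem}\label{lem:low}
There are constants $c,\vartheta>0$ and, whenever $\varsigma\le c$, a quantity $Y(t)\approx\|v^\perp\|_1^2+v_-^2+\rr^2$ with the following properties. Put $\mathcal C=v_+^2-\vartheta^2Y$.
\begin{enumerate}
\item If $\varsigma\le c$ and $\mathcal C\ge0$, then $\dot{\mathcal C}\ge2v_+^2>0$.
\item If $\varsigma\le2\eps^2$ and $\mathcal C\le0$ on $[0,t]$, then $\|v(t)\|_1^2\lesssim e^{2\eps t}Y(0)$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\mathsf a=1+2\eps u_1$ and $W=2+12\eps u_1$. Multiplying \eqref{eq:v} by a factor $-\mathsf a+O(\varsigma)$ gives
\begin{equation}\label{eq:v2}
\partial_t(\mathsf av_t)-\Delta v-Wv=\tilde h^i\nabla_iv_t+\tilde h^{ij}\nabla_i\nabla_jv+O\big(\varsigma(|v|+|\partial v|)+\eps^2\rr\big),
\end{equation}
where the derivatives are those of the round sphere and $|\tilde h|+|\partial\tilde h|\lesssim\varsigma$. Divide by $\mathsf a$, integrate over $\Sp^2$ and integrate by parts:
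\begin{equation}\label{eq:vpm}
\dot v_\pm=\pm\sqrt2\,v_\pm+O\big((\eps+\varsigma)(\|v\|_1+\rr)\big).
\end{equation}
Define
\[ Z=\int\mathsf a(v_t^\perp)^2+|\nabla v|^2+\tilde h^{ij}\nabla_iv\nabla_jv-W(v^\perp)^2,\qquad Y=Z+v_-^2+\rr^2. \]
Since $v^\perp$ contains only degrees $\ell\ge2$, we have $Z\approx\|v^\perp\|_1^2$. Multiply \eqref{eq:v2} by $2v_t^\perp$, which has mean zero, and use \eqref{eq:vpm} for $\bar v_{tt}$. This gives
\[ \dot Z=\eps\sin2t\int P_2\big(4(v^\perp_t)^2+24(v^\perp)^2\big)+O\big(\eps(|v_+|+|v_-|)\sqrt Y+\varsigma(Y+v_+^2)\big). \]

Let $x$ and $y$ be the $L^2$ norms of the parts of $v^\perp$ with $\ell=2$ and $\ell\ge4$. Then $G=\int|\nabla v|^2-2(v^\perp)^2\ge4x^2+18y^2$. Using $\int P_2^3=\frac27\int P_2^2$, $-\frac12\le P_2\le1$ and $|P_2-\frac14|\le\frac34$, we find
\[ -2G\le\tfrac{48}7x^2-36xy-12y^2\le24\int P_2(v^\perp)^2\le\tfrac{48}7x^2+36xy+24y^2\le4G. \]
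Also $-2\le4P_2\le4$. The terms containing $v_-$ are absorbed by the damping in \eqref{eq:vpm}. Hence
\[ \dot Y\le\eps\max(4\sin2t,-2\sin2t)\,Y+C\eps|v_+|\sqrt Y+C\varsigma(Y+v_+^2). \]
The maximum has time average $6/\pi<2$. So (2) follows once $\vartheta$ is small. If $\mathcal C\ge0$, this inequality and \eqref{eq:vpm} give $\dot{\mathcal C}\ge(2\sqrt2-C(\eps+\varsigma)/\vartheta)v_+^2$, and (1) follows once $c$ is small.
\end{proof}

\subsection{Multipliers adapted to the light rays}
Write $g=g^{(2)}+\rho^2d\phi^2$, where $g^{(2)}$ is a metric in $(t,\sigma)\in\R\times\T$. We use the coordinates
\[ y=t-\sigma-\eps\big(\tfrac18\sin2t+\tfrac3{32}\sin2(t+\sigma)\big),\qquad\underline y(t,\sigma)=y(t,-\sigma). \]
Up to $O(\eps^2)$, the field $(1+\eps u_1)\partial_t+\partial_\sigma$ is null and sends $y$ to $\frac38\eps\cos2y$. Put $\kappa=\frac34\eps$. The null fields of $g^{(2)}$ can then be normalised as
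\[ L=\partial_{\underline y}+\big(\tfrac\kappa4\cos2y+O(\eps^2)\big)\partial_y,\qquad\underline L=\partial_y+\big(\tfrac\kappa4\cos2\underline y+O(\eps^2)\big)\partial_{\underline y}. \]
Thus light rays converge to $y=\pi/4$ modulo $\pi$ at the rate $\kappa$. For $p=\pm1$ define
\[ K_p=(1+p\sin2y)\underline L+(1+p\sin2\underline y)L,\qquad\tilde K_p=e^{-p\kappa t}K_p. \]
These fields are invariant under $\sigma\mapsto-\sigma$, so they are smooth on $\R\times\Sp^2$. They are future causal, and $K_++K_-=2\partial_t+O(\eps)$.

For $b=\frac\kappa4\cos2y$ and $f=1+p\sin2y$ we have $bf'-fb'=\frac12p\kappa f$. Hence $[L,K_p]=\frac12p\kappa K_p+O(\eps^2)$ modulo $L$. Since $Lt=\frac12+O(\eps)$, the flow of $\tilde K_p$ preserves the direction of $L$ up to $O(\eps^2)$. By reflection the same holds for $\underline L$. So the Lie derivative $\pi$ of $g$ along $\tilde K_p$ satisfies
\begin{equation}\label{eq:pi}
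e^{p\kappa t}\pi=\Phi g+(\Psi-\Phi)\rho^2d\phi^2+O(\eps^2),\qquad\Psi=2K_p\log\rho,
\end{equation}
where $\Phi$ and $\Psi$ are bounded with their derivatives. A smooth axially symmetric tensor is isotropic at the poles, and therefore $|\Psi-\Phi|\lesssim\eps^2+|\sin\sigma|$.

Let $\hat g$ be the metric with inverse $g^{-1}-h$, and let $\mathbf T[\psi]=d\psi\otimes d\psi-\frac12\hat g\,|\nabla\psi|^2_{\hat g}$. Let $E_p[\psi](t)$ be $e^{p\kappa t}$ times the flux through the slice at time $t$ of
\[ \mathbf T[\psi](\tilde K_p,\cdot)+\tfrac14e^{-p\kappa t}\Psi\,\psi\,d\psi. \]
For $p,q=\pm1$ put $E_{pq}=e^{2q\kappa t}E_p[\tilde K_qv]$.

\begin{lem}\label{lem:high}
Suppose $\varsigma\le2\eps^2$, and put $\mathrm{Err}=\eps^2\|v\|_2^2+\eps^{-2}(\|v\|_1^2+\rr^2)$. Then
\begin{gather*}
\dot E_{pq}=(p+2q)\kappa E_{pq}+O(\mathrm{Err}),\\
-C\,\mathrm{Err}\le E_{pq}\le C\|v\|_2^2,\qquad\|v\|_2^2\le C\sum_{p,q}E_{pq}+C\,\mathrm{Err}.
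\end{gather*}
\end{lem}
\begin{proof}
We have $\hat g-g=O(\eps^2)$ in $C^1$. For axially symmetric $\psi$, \eqref{eq:pi} gives
\[ \tfrac12e^{p\kappa t}\,\mathbf T^{\alpha\beta}\pi_{\alpha\beta}=-\tfrac14\Psi|\nabla\psi|^2_{\hat g}+O(\eps^2|\partial\psi|^2). \]
The second term in the current cancels the main term. By the divergence theorem,
\begin{equation}\label{eq:Ep}
\dot E_p[\psi]=p\kappa E_p[\psi]+O\big(\eps^2\|\psi\|_1^2+(\|\psi\|_0+\|\Box_{\hat g}\psi\|_0)\|\psi\|_1\big).
\end{equation}

The second-order part of $[\Box_g,\tilde K_q]v$ is $\pi^{\alpha\beta}\nabla_\alpha\nabla_\beta v$. By \eqref{eq:pi} this is $e^{-q\kappa t}$ times
\[ \Phi\,\Box_gv+(\Psi-\Phi)\rho^{-1}\nabla\rho\cdot\nabla v+O(\eps^2|\nabla^2v|). \]
The quantity $\rho^{-1}\nabla\rho\cdot\nabla v$ is a component of the Hessian of $v$, and it is also $O(|\partial v|/|\sin\sigma|)$. So the middle term is $O(\eps^2|\nabla^2v|+|\partial v|)$. Applying $\tilde K_q$ to \eqref{eq:v} now gives
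\[ e^{q\kappa t}\|\Box_{\hat g}\tilde K_qv\|_0\lesssim\eps^2\|v\|_2+\|v\|_1+\rr. \]
With \eqref{eq:Ep} this proves the first claim.

The upper bound for $E_{pq}$ is immediate, and the lower bound holds because $K_p$ is causal for $g$. Finally $K_++K_-$ is uniformly time-like. So, up to $\mathrm{Err}$, the sum of the $E_{pq}$ controls $\|\partial K_qv\|_0^2$ for both $q$, and hence $\|\partial v_t\|_0^2$. Equation \eqref{eq:v2} and the elliptic estimate for $\Delta$ control the other second derivatives.
\end{proof}

\subsection{Curvature inflation}
Fix a non-zero bump function $\mathsf b(\sigma)$ supported in $(\pi/12,\pi/6)$. Extend $\rr\eps^2\mathsf b(\sigma)\cos(\sigma/\eps^2)$ evenly across the equator, subtract its mean, and call the result $f$. We consider the data
\begin{equation}\label{eq:data}
v(0)=f+a,\qquad v_t(0)=\sqrt2\,a.
\end{equation}
For $|a|\le a_0$, with $a_0$ small, they satisfy $Y(0)\approx\rr^2$ and $v_+(0)=2\sqrt2\,a$. Put $T_*=(N-10)\eps^{-1}\log(1/\eps)$.

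\begin{prop}\label{prop:infl}
Suppose a solution with data \eqref{eq:data} satisfies $\mathcal C\le0$ and $\|v\|_{C^2}\le\eps^{-1}$ on $[0,T']$. Then $T'<T_*$, and $\|v\|_{C^1}\le\eps^4$ on $[0,T']$.
\end{prop}
\begin{proof}
The condition $\mathcal C(0)\le0$ forces $|a|\lesssim\rr$. Let $t\le\min(T',T_*)$. As long as $\varsigma\le2\eps^2$, Lemma~\ref{lem:low} gives
\[ \|v\|_1\lesssim\rr e^{\eps t}\le\eps^{10}. \]
On $\Sp^2$ we have $\|v\|_{C^1}\lesssim\|v\|_1^{1/2}\|v\|_{C^2}^{1/2}$, so $\|v\|_{C^1}\lesssim\eps^{9/2}$. This improves the bound on $\varsigma$, which therefore holds on the whole interval.

Put $\Lambda=\eps^{-4}\rr^2$. Since $3\kappa=\frac94\eps>2\eps$, we have
\[ \mathrm{Err}\lesssim\eps^2\big(\|v\|_2^2+\Lambda e^{3\kappa t}\big). \]
By Lemma~\ref{lem:high}, for a large constant $C_1$ the quantity $\mathcal E=\sum E_{pq}+C_1\Lambda e^{3\kappa t}$ controls $\|v\|_2^2+\Lambda e^{3\kappa t}$ and satisfies $\dot{\mathcal E}\le(3\kappa+C\eps^2)\mathcal E$. We have $\mathcal E(0)\lesssim\Lambda$ and $\eps^2T_*=o(1)$. Hence $\|v\|_2^2\lesssim\Lambda e^{3\kappa t}$, and Lemma~\ref{lem:high} gives
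\[ e^{-3\kappa t}E_{++}(t)=E_{++}(0)+o(\Lambda). \]

At $t=0$ we have $K_+=\partial_t+\sin2\sigma\,\partial_\sigma+O(\eps)$. On the support of $\mathsf b$ this field is uniformly time-like and has a non-zero $\partial_\sigma$ component. Therefore $E_{++}(0)\gtrsim\Lambda$. If $T'\ge T_*$, we conclude that
\[ \|v(T_*)\|_2^2\gtrsim\Lambda e^{3\kappa T_*}=\eps^{-4+(90-N)/4}\ge\eps^{-4}, \]
which contradicts $\|v\|_{C^2}\le\eps^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:turb}]
Since $U$ is even in time, the data \eqref{eq:data} lie in the hyperplane of Minkowski time $0$. Let $\Gamma(a)$ be the same data written as a radial graph. We have $\|f\|_{C^{k+2}}\lesssim_k\eps^{N-2k-2}$. So if $N>2k+2$, then $\Gamma(a)\to(a,\sqrt2a)$ in $C^k$ as $\eps\to0$, uniformly in $a$.

For (2), suppose $\Gamma(a)$ generates a solution with $\|u\|_{C^2}\le\eta$ for all positive times. It is then a normal graph with $\|v\|_{C^2}\lesssim\eta+\eps$, so $\varsigma\le c$ if $\eta$ is small. By Proposition~\ref{prop:infl}, $\mathcal C$ is positive at some time. By Lemma~\ref{lem:low}(1) it then grows exponentially, which is a contradiction.

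For (1), let $|a|\le C_2\rr$, with $C_2$ so large that $\mathcal C(0)>0$ at both endpoints. Follow the solution until the first time at which $\mathcal C\ge0$ or $\|v\|_{C^2}=\eps^{-1}$. By Proposition~\ref{prop:infl} and the continuation criterion, this time exists. Suppose the second event occurs for no $a$. By Lemma~\ref{lem:low}(1) the stopping time is then continuous in $a$, and so is the sign of $v_+$ at that time. But the signs at the two endpoints differ.

So for some $a$ we reach $\|v\|_{C^2}=\eps^{-1}$ with $\|v\|_{C^1}\le\eps^4$ throughout. This piece of hypersurface is a radial graph with $|u|+|\partial u|\lesssim\eps$. On its space-like top boundary, Minkowski time varies by $O(\eps^4)$, and $|\partial^2u|\gtrsim\eps^{-1}$ at some point. The radial solution with data $\Gamma(a)$ must reach $\max|\partial^2u|=1/\delta$ before it covers that point. Until it does, $|u|+|\partial u|\lesssim\eps+\eps^4/\delta$. Now take $\eps$ small.
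\end{proof}

\section{Conformal gauge}\label{sec:gauge}
From now on $d\ge2$ is arbitrary and $n$ is large.

\subsection{The equations}
An axially symmetric hypersurface is obtained by rotating a profile $X=(t,z,\rho)$ in $\R^{1,2}$ about the $(t,z)$ plane. Given $\omega>0$, we look for profiles of the form
\begin{equation}\label{eq:X}
t=\frac{T\theta}\omega+\tilde t,\qquad z+i\rho=(1+a+ib)e^{i\sigma}.
\end{equation}
The unknown is $\bx=(T-1,\tilde t,a,b)$, which vanishes for the cylinder. Here $T$ is a constant, and $\tilde t,a,b$ are functions on $\T^2$ invariant under \eqref{eq:shift}. We require $\tilde t$ to be odd in $\theta$ and even in $\sigma$, $a$ to be even in both, and $b$ to be even in $\theta$ and odd in $\sigma$.

Put $\partial_\pm=\omega\partial_\theta\pm\partial_\sigma$ and $X_\pm=\partial_\pm X$. With the Minkowski product, our equations are
\begin{equation}\label{eq:HN}
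\mathcal H:=H-d=0,\qquad\mathcal N:=\tfrac12X_+\cdot X_+=0.
\end{equation}
The second gives $X_-\cdot X_-=0$ by the reflection $\sigma\mapsto-\sigma$. It says that the parametrisation is conformal, and that a light ray needs on average $\omega$ periods to circle the bubble.

Let $\bn$ be the outward unit normal and $A$ the second fundamental form. The $d-1$ principal curvatures along the orbits equal $\bn^\rho/\rho$. Both $\bn^\rho$ and $\rho$ are odd in $\sigma$, and $\rho/\sin\sigma=1+a+b\cot\sigma$. So all the quantities below are regular at the poles. We define
\begin{gather*}
\Omega^2=-\tfrac12X_+\cdot X_-,\qquad w=(\rho/\sin\sigma)^\lambda,\qquad\Box_0=-\omega^2\partial_\theta^2+\Delta,\\
V=\Omega^2|A|^2-d-w^{-1}\Box_0w.
\end{gather*}
If $\mathcal N=0$, the induced metric is $g=\Omega^2(-\omega^{-2}d\theta^2+d\sigma^2)+\rho^2g_{\Sp^{d-1}}$. Since $\rho^{d-1}=w^2\sin^{d-1}\sigma$, we then have, for axially symmetric $\chi$,
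\begin{equation}\label{eq:jacobi}
\Omega^2w\,(\Box_g+|A|^2)(\chi/w)=(\Box_0+d+V)\chi.
\end{equation}
In general the two sides differ by a second-order operator whose coefficients vanish with $\mathcal N$, its reflection and their first derivatives. The only singular factor in that operator is $1/\sin\sigma$, and it multiplies an odd function of $\sigma$.

\subsection{Linearisation}
Every variation within the class \eqref{eq:X} can be written uniquely as
\begin{equation}\label{eq:var}
\delta X=\kappa\,(t,0,0)+w^{-1}\chi\,\bn+\xi^+X_++\xi X_-,\qquad\xi^+(\theta,\sigma)=\xi(\theta,-\sigma).
\end{equation}
Here $\kappa$ is a constant, $\chi$ is even in each variable, $\xi$ is odd under $(\theta,\sigma)\mapsto(-\theta,-\sigma)$, and both functions are invariant under \eqref{eq:shift}. Let $F$ be the variation of $H$ under the time dilation $(t,0,0)$. It is a periodic function of the $2$-jet of $\bx$. With $\Xi=\xi^+\partial_++\xi\partial_-$ and $A_{++}=\partial_+\bn\cdot X_+$, the first variations are
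\begin{align*}
\delta\mathcal H&=-(\Box_g+|A|^2)(\chi/w)+\kappa F+\Xi\mathcal H,\\
\delta\mathcal N&=-\kappa(\partial_+t)^2+w^{-1}A_{++}\chi-2\Omega^2\partial_+\xi+2\mathcal N\partial_+\xi^++\Xi\mathcal N.
\end{align*}

We use \eqref{eq:jacobi} and drop the terms that vanish with $\mathcal H$ and $\mathcal N$. The equations $\delta\mathcal H=-f_1$, $\delta\mathcal N=-f_2$ then become
\begin{equation}\label{eq:approx}
\begin{split}
(\Box_0+d+V)\chi-\kappa\,\mathsf p&=\Omega^2wf_1,\qquad\mathsf p=\Omega^2wF,\\
2\partial_+\xi&=\Omega^{-2}\big(f_2-\kappa(\partial_+t)^2+w^{-1}A_{++}\chi\big).
\end{split}
\end{equation}
The last right-hand side must have mean zero. This gives $\kappa=\kappa_0+\av{\mathsf q\chi}$, where
\[ \kappa_0=\frac{\av{\Omega^{-2}f_2}}{\av{\Omega^{-2}(\partial_+t)^2}},\qquad\mathsf q=\frac{\Omega^{-2}w^{-1}A_{++}}{\av{\Omega^{-2}(\partial_+t)^2}}. \]
So \eqref{eq:approx} reduces to the scalar equation
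\begin{equation}\label{eq:L}
\mathcal L\chi=\Omega^2wf_1+\kappa_0\,\mathsf p,\qquad\mathcal L=D+B,\qquad B\chi=V\chi-\mathsf p\av{\mathsf q\chi}.
\end{equation}
The operator $D=\Box_0+d$ multiplies $e_s$ by $D_s=\omega^2j^2-\nu_\ell^2$. The perturbation $B$ involves no derivatives of $\chi$, and it vanishes at the cylinder.

\subsection{Formal solutions revisited}
By Lemma~\ref{lem:pell} we may take $N=40$ in Proposition~\ref{prop:formal}. We reparametrise the graph by putting $\omega=T\nu$ and
\[ 1+a+ib=(1+\tilde u)e^{i\tilde\sigma},\qquad\tilde u=U(\theta+\nu\tilde t,\sigma+\tilde\sigma). \]
The condition $\mathcal N=0$ becomes
\[ T+\partial_+\tilde t=\sqrt{(1+\tilde u)^2(1+\partial_+\tilde\sigma)^2+(\partial_+\tilde u)^2}. \]
Put $y=\tilde t-\tilde\sigma$, so that $\tilde t$ and $-\tilde\sigma$ are the even and odd parts of $y$ in $\sigma$. Subscripts $1,2,\dots$ will denote Taylor coefficients in $\eps$. At order $k$ the equation says that $T_k+(\nu_n\partial_\theta+\partial_\sigma)y_k$ equals a known trigonometric polynomial, even under $(\theta,\sigma)\mapsto(-\theta,-\sigma)$. It has a unique odd solution $y_k$ because $\nu_n$ is irrational. We find $T_1=0$ and, with $\omega=\nu_n$ in $\partial_+$,
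\begin{align}
\partial_+y_1&=u_1,\label{eq:y1}\\
T_2+\partial_+y_2&=u_2+\tfrac12(\partial_+u_1)^2+\nu_n\tilde t_1\partial_\theta u_1+\tilde\sigma_1\partial_\sigma u_1+u_1\partial_+\tilde\sigma_1.\label{eq:y2}
\end{align}

Truncating at order $40$, we obtain polynomials $\bx^0(\eps)$ and $\omega(\eps)$ for which $\mathcal H$ and $\mathcal N$ are $O(\eps^{41})$ on any fixed complex strip. We have
\begin{equation}\label{eq:beta}
\omega^2=\nu_n^2+\beta\eps^2+O(\eps^4),\qquad\beta=\alpha+2\nu_n^2T_2.
\end{equation}
By induction, $\bx_k$ has degree at most $kn$ in $\sigma$, and its frequencies in $\theta$ satisfy $|j|\le k$ and $j\equiv k\bmod 2$. The same holds for $V_k$, $\mathsf p_k$ and $\mathsf q_k$, since multiplying an odd trigonometric polynomial by $\cot\sigma$ does not raise its degree.

\section{The twist}\label{sec:twist}
In this section implicit constants depend only on $d$, and $o(\cdot)$ refers to $n\to\infty$. We write $\nu$ for $\nu_n$ and $x$ for $k/n$. We use the numbers $h_\ell,p_k,c_k,q_k$ of Appendix~\ref{app}, which are defined by
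\[ h_\ell=\int P_\ell^2,\quad P_n=\sum_{k=0}^np_ke^{i(n-2k)\sigma},\quad P_n^2=\sum_{k=0}^nc_kP_{2k},\quad q_k=\frac{c_k^2h_{2k}}{h_n}. \]

\subsection{Second-order terms}
The cubic part of \eqref{eq:lag} has Euler--Lagrange expression
\[ S=\tfrac d2u_t^2-\tfrac{d-2}2|\nabla u|^2-\tfrac d2(u^2)_{tt}+\tfrac{d-2}2\Delta(u^2)+d(d-1)u^2, \]
and $D^0u_2=-S(u_1)$. Since $|\nabla P_n|^2=(\frac12\Delta+\nu^2+d)P_n^2$, the time average of $S(u_1)$ is $(\frac12\nu^2+\frac{d-2}8\Delta+\frac{d^2}4)P_n^2$. Thus
\[ S(u_1)=\sum c_k(S_k+S_k'\cos2\theta)P_{2k},\qquad S_k=\tfrac12\nu^2+O((k+1)^2),\qquad S_k'=O(n^2). \]
By \eqref{eq:freq}, $|\nu_{2k}^2|\approx(k+1)^2$ and
\[ 4\nu^2-\nu_{2k}^2=(2n-2k+\lambda)(2n+2k+3\lambda)-3(\lambda+1)^2\gtrsim n(n-k+1). \]
Therefore
\begin{equation}\label{eq:u2}
u_2=\sum c_k(\mu_k+\mu_k'\cos2\theta)P_{2k},\qquad|\mu_k|\lesssim\frac{n^2}{(k+1)^2},\qquad|\mu_k'|\lesssim\frac n{n-k+1}.
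\end{equation}

\begin{lem}\label{lem:x2}
We have $\|\bx_1\|_\infty\lesssim1$, $\|\bx_2\|_\infty=o(n^2)$ and
\[ T_2=\av{u_2}+\tfrac12\av{(\partial_+u_1)^2}+o(n). \]
\end{lem}
\begin{proof}
By \eqref{eq:u2} and \eqref{eq:pc}, $\|u_2\|_\infty\lesssim n$. Also $\|u_1\|_\infty=1$ and $\av{u_1^2}=\frac12\sum p_k^2=o(1)$.

For $j=1,2$ and $|k|\le jn$, \eqref{eq:eta} gives $|j\nu+k|\ge\frac14+jn-|k|$. So the reciprocals of the non-zero divisors in \eqref{eq:y1} and \eqref{eq:y2} have bounded $\ell^2$ norm. By Cauchy--Schwarz, $\|y_1\|_\infty$ and $\|y_2\|_\infty$ are controlled by the $L^2(\T^2)$ norms of the right-hand sides. In particular $\|y_1\|_\infty=o(1)$.

By Bernstein's inequality the last three terms of \eqref{eq:y2} are uniformly $o(n)$, and $(\partial_+u_1)^2$ is $o(n^2)$ in $L^2(\T^2)$. This gives the formula for $T_2$ and the bound $|T_2|+\|y_2\|_\infty=o(n^2)$. The bounds on $a$ and $b$ follow from $1+a+ib=(1+\tilde u)e^{i\tilde\sigma}$.
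\end{proof}

\subsection{The frequency shift}
\begin{prop}\label{prop:twist}
For large $n$ we have $\beta\gtrsim n^3$.
\end{prop}
\begin{proof}
The quartic part of \eqref{eq:lag} is $\frac18Q^2+O(u^2|\partial u|^2+u^4)$, where $Q=-u_t^2+|\nabla u|^2$. Pair the equation at order $\eps^3$ with $u_1$, and use $(u_1,u_1)=h_n/2$. This gives
\[ \tfrac12h_n\alpha+2(S(u_1),u_2)+\tfrac12(Q(u_1),Q(u_1))=O(n^2h_n). \]
The coefficient of $c_kP_{2k}$ in $Q(u_1)$ is $\nu^2\big(-x^2+(1-x^2)\cos2\theta\big)+O(n)$. Put $W(x)=x^4+\frac12(1-x^2)^2$. By \eqref{eq:pc} and \eqref{eq:q}, $q_k\lesssim p_k^2\lesssim(k+1)^{-1}(n-k+1)^{-1}$. Hence
\begin{align*}
\alpha&=-4\sum q_k\big(S_k\mu_k+\tfrac12S_k'\mu_k'\big)-\nu^4\sum q_kW(x)+O(n^2\log n)\\
&=-2\nu^2\sum q_k\mu_k-\nu^4\sum q_kW(x)+O(n^2\log n).
\end{align*}
On the other hand $\av{u_2}=\sum c_k\mu_k\av{P_{2k}}$, and
\[ \av{(\partial_+u_1)^2}=\tfrac12\sum p_k^2\big(\nu^2+(n-2k)^2\big)=\nu^2\sum p_k^2\big(x^2+(1-x)^2\big)+O(\log n). \]

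We insert these in \eqref{eq:beta}, using Lemma~\ref{lem:x2}. The terms with $\mu_k$ nearly cancel. Indeed $q_k/c_k=h_n^{-1}\int P_{2k}P_n^2$, so \eqref{eq:mean}, \eqref{eq:pc} and \eqref{eq:u2} give
\[ \Big|\sum c_k\mu_k\big(\av{P_{2k}}-q_k/c_k\big)\Big|\lesssim\sum c_k|\mu_k|\frac{k+1}n\lesssim\log n. \]
We are left with
\begin{equation}\label{eq:betasum}
\beta=\nu^4\sum_{k=0}^n\Big[p_k^2\big(x^2+(1-x)^2\big)-q_kW(x)\Big]+o(n^3).
\end{equation}

Now use \eqref{eq:q}. If $d=2$, then $G_k\le G_\infty$. If $d\ge3$, then $p_k\lesssim1/n$, so $\sum p_k^2|G_k-G_\infty|=o(1/n)$. In both cases $(\frac{1+x}2)^{d-3}\le\frac2{1+x}$, and therefore
\[ \sum q_kW(x)\le\sum p_k^2\,\frac{2W(x)}{1+x}+o(1/n). \]
Finally, we have the identity
\[ x^2+(1-x)^2-\frac{2W(x)}{1+x}=\frac{x^3(1-x)}{1+x}+x(1-x)(2x-1). \]
The last term is odd under $x\mapsto1-x$ and $p_k=p_{n-k}$, so it sums to zero. The other term is non-negative, and $p_k\approx1/n$ for $\frac14\le x\le\frac34$. Hence the sum in \eqref{eq:betasum} is $\gtrsim1/n$.
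\end{proof}

\begin{rmk}
For $d=2$ each of the two sums in \eqref{eq:betasum} has size $n^{-1}\log n$, and the logarithms cancel. The frequency of the oscillation and that of the light rays both drop by more than their ratio changes.
\end{rmk}

\subsection{The resonant modes}
Along $\bx^0(\eps)$ write $B=\eps B_1+\eps^2B_2+\cdots$. Let $\Pi$ be the projection onto the modes in $\mathcal R$. The function $V_1$ shifts $j$ by $\pm1$. Since $\mathsf q_0=1$, the rank one part of $B_1$ annihilates the modes with $j\ge1$. So $\Pi B_1\Pi=0$ by Lemma~\ref{lem:pell}. On the range of $\Pi$ define
\begin{equation}\label{eq:M}
\mathcal M=\beta j^2+\Pi\big(B_2-B_1(D^0)^{-1}B_1\big)\Pi.
\end{equation}

\begin{prop}\label{prop:M}
For large $n$ the operator $\mathcal M$ is diagonal, and its entries satisfy $|\mathcal M_s|\ge\frac12\beta j^2$ for all $s\in\mathcal R$.
\end{prop}
\begin{proof}
The operator changes $j$ by at most $2$, so it is diagonal by Lemma~\ref{lem:pell}.

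\emph{The mode $e_*$.} Write the $\eps$-derivative of the approximate profile in the form \eqref{eq:var}. Then $\chi=e_*+\eps\chi_1+\eps^2\chi_2+\cdots$. Differentiating \eqref{eq:HN} in $\eps$ shows that \eqref{eq:approx} holds up to $O(\eps^{40})$, with $f_1=0$ and
\[ f_2=\omega'X_+\cdot\partial_\theta X=-\Omega^2\omega'/\omega+O(\eps^{40}). \]
Thus $\kappa_0=-\beta\eps/\nu^2+O(\eps^2)$. For a radial graph, $H-d=u_{tt}-\Delta u-du$ to first order, so a time dilation changes $H$ by $-2u_{tt}$ to first order. Thus $\mathsf p=2\nu^2\eps e_*+O(\eps^2)$.

By \eqref{eq:L}, $\mathcal L\chi=-2\beta\eps^2e_*+O(\eps^3)$. The terms of order $\eps$ give $D^0\chi_1=-B_1e_*$. Projecting the terms of order $\eps^2$ then gives $\mathcal Me_*=-2\beta e_*$.

\emph{The other modes.} These have $j\gtrsim n$ and $\ell\gtrsim n^2$, so the rank one terms do not contribute. The function $V_1e_s$ contains only indices $(j\pm1,\ell')$ with $|\ell'-\ell|\le n$. For these, \eqref{eq:eta} gives
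\[ |(j\pm1)\nu-\nu_{\ell'}|=|\nu_\ell\pm\nu-\nu_{\ell'}|\ge\lambda-2\eta_n\ge\tfrac14, \]
and so $|D^0_{(j\pm1,\ell')}|\gtrsim n^2$. Taking the $L^2$ product with $e_s$, we obtain
\[ |\mathcal M_s-\beta j^2|\lesssim\|V_2\|_\infty+n^{-2}\|V_1\|_\infty^2. \]

Call an \emph{operation} either $\omega\partial_\theta$, $\partial_\sigma$, or multiplication of an odd function by $\cot\sigma$. On our polynomials each operation costs a factor $O(n)$ in the supremum norm, by Bernstein's inequality. We have
\[ w^{-1}\Box_0w=\Box_0\log w+\partial^\mu\log w\,\partial_\mu\log w,\qquad\log w=\lambda\log(1+a+b\cot\sigma). \]
In the expansion of $V$ in powers of $\bx$, the linear terms therefore contain at most three operations, and the quadratic terms at most four. By Lemma~\ref{lem:x2},
\[ \|V_1\|_\infty\lesssim n^3,\qquad\|V_2\|_\infty\lesssim n^3\|\bx_2\|_\infty+n^4=o(n^5). \]
But $\beta j^2\gtrsim n^5$ by Proposition~\ref{prop:twist}.
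\end{proof}

\section{Interlude: notations}\label{sec:not}
We now fix $n$ so large that Propositions~\ref{prop:twist} and~\ref{prop:M} hold. From here on constants may depend on $d$ and $n$. We write $|s|=1+j+\ell$.

For $\frac12\le r\le1$, the \emph{strip} $r$ is the set $|\operatorname{Im}\theta|,|\operatorname{Im}\sigma|<r$. We let $\|f\|_r$ be the supremum on this strip of all derivatives of $f$ of order at most $d+10$. By the maximum principle, division by $\sin\sigma$ is bounded in this norm on functions odd in $\sigma$. The \emph{residual} of $\bx$ on the strip $r$ is the supremum there of $|\mathcal H|+|\mathcal N|$.

For $f=\sum f_se_s$ we put
\[ |f|_r=\sum|f_s|e^{r(j+\ell)},\qquad[f]_r=\sum|s|^2|f_s|e^{r(j+\ell)}. \]
We have $|e_s|\le e^{r(j+\ell)}$ on the strip $r$. Conversely, $\cos k\sigma$ is orthogonal to $P_\ell$ on $\Sp^d$ for $k<\ell$. So the Fourier cosine coefficients $\hat f_{jk}$ of $f$ satisfy
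\[ |f_s|\le h_\ell^{-1/2}\sum_{k\ge\ell}|\hat f_{jk}|\lesssim|s|^\lambda\sum_{k\ge\ell}|\hat f_{jk}|. \]
It follows that the three norms control one another if we shrink the strip by $\varrho$ and pay a factor $\varrho^{-C}$. It also follows, with no shrinking, that $[f]_r$ is controlled by $d+8$ derivatives of $f$. In particular $V$ and $\mathsf p$, measured in $[\,\cdot\,]_r$, are Lipschitz functions of $\omega$ and of small $\bx$, measured in $\|\cdot\|_r$.

Finally, we fix a small $\eps_1$ and restrict $\eps$ to $I=[\eps_1/2,\eps_1]$. We take $\omega=\omega(\eps)$ and put
\[ \gamma=\eps_1^{1/10},\qquad J=\frac1{2\sqrt\beta\,\eps_1},\qquad\mathcal R_J=\{s\in\mathcal R:j\le J\}. \]

\section{Linear theory}\label{sec:lin}
Put $m=\av V$. We call $(\bx,\eps)$ \emph{admissible} on the strip $r$ if $\|\bx-\bx^0(\eps)\|_r\le\eps^3$ and
\begin{align}
|\omega j+k|&\ge\gamma/j^2&&\text{for all integers }j\ne0,\ k,\label{eq:D1}\\
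|D_s+m|&\ge\gamma/|s|&&\text{for all }s\in\mathbb I\setminus\mathcal R_J.\label{eq:D2}
\end{align}
The first requirement gives $m=O(\eps^2)$, since $\av{V_1}=0$. With \eqref{eq:beta} it implies
\begin{equation}\label{eq:lowj}
|D_s+m-D^0_s|\le\tfrac12\qquad\text{for }j\le J+1.
\end{equation}
Since $D^0_s$ is an integer, \eqref{eq:D2} is a restriction only for $j>J$. In this section $(\bx,\eps)$ is admissible.

\subsection{Separation of small divisors}
Let $\delta_s=|D_s+m|$ for $s\notin\mathcal R_J$, and let $\delta_s=1$ for $s\in\mathcal R_J$. In both cases $\delta_s\ge|D_s+m|$ and $\delta_s\ge\gamma/|s|$. Let $\Theta$ be the diagonal operator with entries $\Theta_s=\delta_s^{-1/2}$.

\begin{lem}\label{lem:sep}
If $s\ne s'$ and $\varpi=|j-j'|+|\ell-\ell'|$, then $\Theta_s\Theta_{s'}\lesssim\gamma^{-2}\varpi^2$.
\end{lem}
\begin{proof}
By \eqref{eq:D1}, the numbers $\omega j-\ell-\lambda$ and $\omega j'-\ell'-\lambda$ differ by at least $\gamma/\varpi^2$. So one of them, say the first, has modulus at least $\gamma/(2\varpi^2)$. By \eqref{eq:freq},
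\[ \delta_s\ge c\gamma|s|/\varpi^2-C. \]
If $c\gamma|s|\ge2C\varpi^2$, then $|s'|\lesssim|s|$ and $\delta_s\delta_{s'}\gtrsim\gamma^2/\varpi^2$. Otherwise $|s|,|s'|\lesssim\varpi^2/\gamma$ and $\delta_s\delta_{s'}\gtrsim\gamma^4/\varpi^4$.
\end{proof}

\begin{lem}\label{lem:mult}
The operator $\Theta(f-\av f)\Theta$ has norm $O(\gamma^{-2}[f]_r)$ with respect to $|\cdot|_r$.
\end{lem}
\begin{proof}
It suffices to take $f=e_{s'}$. By Appendix~\ref{app}, $e_{s'}e_s$ is a convex combination of modes $e_{s''}$ with $|j''-j|\le j'$ and $|\ell''-\ell|\le\ell'$. Lemma~\ref{lem:sep} handles the terms with $s''\ne s$.

Let $\mathsf c$ be the coefficient of $e_s$. We claim that
\[ |\mathsf c-\av{e_{s'}}|\lesssim\frac{|s'|}{1+\min(j,\ell)}. \]
For $j'=0$ this is \eqref{eq:mean}. For $j'\ne0$ we have $\av{e_{s'}}=0$, and $\mathsf c=0$ unless $j'=2j$. This proves the claim. If $\Theta_s>1$, then $1+\min(j,\ell)\approx|s|$ and $\Theta_s^2\le|s|/\gamma$. So in all cases $\Theta_s^2|\mathsf c-\av{e_{s'}}|\lesssim|s'|/\gamma$.
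\end{proof}

\subsection{Inversion}
\begin{prop}\label{prop:inv}
The operator $\mathcal L$ is invertible on analytic functions, and
\[ \|\mathcal L^{-1}f\|_{r-\varrho}\lesssim\eps^{-2}\gamma^{-1}\varrho^{-C}\|f\|_r\qquad(\tfrac12\le r-\varrho<r). \]
\end{prop}
\begin{proof}
Operator norms refer to $|\cdot|_{r'}$, for any $\frac12\le r'\le r$. In this proof $\Pi$ projects onto $\mathcal R_J$, and $\Pi^\perp=1-\Pi$. Write
\[ \Theta\mathcal L\Theta=\Sigma+\mathcal B,\qquad\Sigma=\Theta^2(D+m),\qquad\mathcal B=\Theta(B-m)\Theta. \]
The entries of $\Sigma$ outside $\mathcal R_J$ are $\pm1$. Apply Lemma~\ref{lem:mult} to $V$ and to $V-\eps V_1$. The rank one term is handled by $\Theta_s\le(|s|/\gamma)^{1/2}$. We obtain
\[ \mathcal B=\eps\,\Theta B_1\Theta+O(\eps^2\gamma^{-2})=O(\eps\gamma^{-2}). \]
So the $\Pi^\perp$ block of $\Theta\mathcal L\Theta$ is invertible by a Neumann series.

Since $\Theta\Pi=\Pi$ and $\Pi B_1\Pi=0$, the Schur complement of this block is
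\[ \mathcal S=\Pi(D+\eps^2B_2)\Pi-\eps^2\,\Pi B_1(D+m)^{-1}\Pi^\perp B_1\Pi+O(\eps^3\gamma^{-6}). \]
Let $s\in\mathcal R_J$. Then $D_s=(\beta\eps^2+O(\eps^4))j^2$. The modes in $B_1e_s$ are non-resonant and have first index at most $J+1$. On them \eqref{eq:lowj} gives $(D+m)^{-1}-(D^0)^{-1}=O(\eps^2j^2)$. Comparing with \eqref{eq:M}, we find
\[ \mathcal S\circ j^{-2}=\eps^2\big(\mathcal M\circ j^{-2}+O(\eps\gamma^{-6})\big). \]
As $\eps\gamma^{-6}=o(1)$, Proposition~\ref{prop:M} gives $\mathcal S^{-1}=O(\eps^{-2})$. Hence $(\Theta\mathcal L\Theta)^{-1}=O(\eps^{-2})$. Each factor $\Theta$ in $\mathcal L^{-1}=\Theta(\Theta\mathcal L\Theta)^{-1}\Theta$ costs $\gamma^{-1/2}$ and half a derivative. The comparison of norms in Section~\ref{sec:not} finishes the proof.
\end{proof}

\subsection{The Newton step}
Solve \eqref{eq:approx} with $(f_1,f_2)=(\mathcal H,\mathcal N)$. Proposition~\ref{prop:inv} gives $\chi$, and hence $\kappa$. The equation for $\xi$ then has an even right-hand side of mean zero, and by \eqref{eq:D1} it has a unique odd solution. Let $\mathbf h(\bx,\eps)$ be the variation of $\bx$ that corresponds to \eqref{eq:var}.

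\begin{prop}\label{prop:step}
Suppose $\bx$ has residual at most $E$ on the strip $r$. Then
\[ \|\mathbf h\|_{r-\varrho}\lesssim\eps^{-3}\varrho^{-C}E. \]
If the right side is at most $\eps^3$, then $\bx+\mathbf h$ has residual $O(\eps^{-6}\varrho^{-C}E^2)$ on the strip $r-\varrho$. For two admissible pairs,
\[ \|\mathbf h(\bx,\eps)-\mathbf h(\bx',\eps')\|_{r-\varrho}\lesssim\eps_1^{-6}\varrho^{-C}\big(\|\bx-\bx'\|_r+|\eps-\eps'|\big). \]
\end{prop}
\begin{proof}
The map $\mathbf h$ is composed of a fixed number of products, analytic functions, derivatives, averages and divisions by $\sin\sigma$, together with $\mathcal L^{-1}$ and $\partial_+^{-1}$. Each costs at most a power of $\varrho^{-1}$. The two inverses cost in addition $\eps^{-2}\gamma^{-1}$ and $\gamma^{-1}$. This gives the first bound.

The new residual consists of the Taylor remainder, which is $O(\|\mathbf h\|_{r-\varrho}^2)$, and the terms dropped in deriving \eqref{eq:approx}, which are $O(\varrho^{-C}E\|\mathbf h\|_{r-\varrho})$. This gives the second bound. For the third, use $\mathcal L^{-1}-\mathcal L'^{-1}=\mathcal L^{-1}(\mathcal L'-\mathcal L)\mathcal L'^{-1}$ and the same identity for $\partial_+$. Each inverse then occurs at most twice.
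\end{proof}

\section{The main theorem}\label{sec:main}
We now prove Theorem~\ref{thm:periodic}.

\subsection{Iteration}
For $k\ge0$ put $r_k=\frac12+2^{-k-1}$ and $E_k=\eps_1^{40(3/2)^k}$. Let $I_{-1}$ be the set of $\eps\in I$ satisfying \eqref{eq:D1}. We start from $\bx^0$. Given $\bx^k$ on $I_{k-1}$, let $m_k$ be the corresponding value of $m$, and define
\[ I_k=\big\{\eps\in I_{k-1}:|D_s+m_k|\ge(1+2^{-k})\gamma/|s|\text{ for all }s\notin\mathcal R_J\big\}. \]
On $I_k$ put $\bx^{k+1}=\bx^k+\mathbf h(\bx^k,\eps)$.

We claim that $\bx^k$ has residual at most $E_k$ on the strip $r_k$, and that
\begin{equation}\label{eq:incr}
\|\bx^{k+1}-\bx^k\|_{r_{k+1}}\le E_k^{3/4}.
\end{equation}
The residual of $\bx^0$ is $O(\eps^{41})$. The increments sum to at most $\eps^3$, so $(\bx^k,\eps)$ is admissible for $\eps\in I_k$. For small $\eps_1$ we have
\[ C^{k+1}\eps_1^{-3}E_k\le E_k^{3/4},\qquad C^{k+1}\eps_1^{-6}E_k^2\le E_{k+1}. \]
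So the claim follows by induction from Proposition~\ref{prop:step}. The same proposition shows that $\bx^k$ and $m_k$ are Lipschitz on $I_{k-1}$, with constant at most $C^{k^2+1}\eps_1^{-6k}$. In particular the sets $I_k$ are closed.

On $I_\infty=\bigcap I_k$, the $\bx^k$ converge on the strip $\frac12$ to a solution $\bx$ of \eqref{eq:HN}, with $\|\bx-\bx^0\|_{1/2}\le\eps^3$.

\subsection{The excluded amplitudes}
Suppose an index $s$ removes a point of $I_{k-1}$ at step $k$. Then $|D_s|\le1$ at that point, so $j\approx|s|$. We claim that $j\ge J_k$, where $J_0=J$ and $J_k=E_{k-1}^{-1/2}$ for $k\ge1$. For $k=0$ this follows from \eqref{eq:lowj}. For $k\ge1$ it follows from
\[ 2^{-k}\gamma/|s|<|m_k-m_{k-1}|\lesssim E_{k-1}^{3/4}. \]
Since $\beta>0$, we have $\partial_\eps D_s\approx\eps_1j^2$. For $j\ge J_k$ this is much larger than the Lipschitz constant of $m_k$. So the points removed by $s$ at step $k$ form a set of diameter $O(\gamma\eps_1^{-1}j^{-3})$.

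Next we count the relevant indices with $J'\le j<2J'$, where $J'\gtrsim1/\eps_1$. They satisfy
\[ |\nu_nj-\ell-\lambda|\lesssim1/J'+\eps_1^2J'\lesssim\eps_1^2J'. \]
Because $\nu_n$ is a quadratic irrational, the numbers $\nu_nj-\ell$ in this range of $j$ are $c/J'$ separated. So there are $O(\eps_1^2J'^2)$ such indices, and together they remove measure $O(\gamma\eps_1/J')$. Summing over dyadic $J'$ gives $|I_{k-1}\setminus I_k|\lesssim\gamma\eps_1/J_k$.

Condition \eqref{eq:D1} is treated in the same way. It holds automatically for $|j|\le c/\eps_1$, again because $\nu_n$ is a quadratic irrational. For larger $j$ the diameter bound and the count are as above. Altogether
\[ |I\setminus I_\infty|\lesssim\gamma\eps_1^2. \]
Let $\mathcal E_n$ be the union of the sets $I_\infty$ over all small dyadic $\eps_1$. Then $|(0,\eps)\setminus\mathcal E_n|=O(\eps^2)$.

\subsection{Geometric implications}
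For $\eps\in\mathcal E_n$, the map
\[ (\theta,\sigma)\mapsto\big(\omega t/T,\ \arg(z+i\rho)\big) \]
is an analytic diffeomorphism of $\T^2$. It is $O(\eps)$ close to the identity on a complex strip and commutes with $\sigma\mapsto-\sigma$. So the hypersurface is the radial graph of a function $u_\eps$ that is periodic in $t$, with frequency $\nu=\omega/T=\nu_n+O(\eps^2)$. This function is analytic and even in the polar angle. It is therefore an analytic function of $t$ and the cosine of that angle, and hence analytic on $\R\times\Sp^d$. Since the first-order term of $a$ is $e_*$, we have $u_\eps=\eps\cos(\nu t)P_n+O(\eps^2)$ on a complex strip. This completes the proof of Theorem~\ref{thm:periodic}.\qed

\begin{rmk}
Different amplitudes give non-congruent hypersurfaces. Indeed $\omega(\eps)$ is strictly increasing, and it can be read off from the light rays through the poles.
\end{rmk}

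\section{Discussion and open problems}
For $d=2$ the cylinder is a limit both of solutions that oscillate forever and of solutions that transfer energy to arbitrarily small scales. This is the picture proposed for anti-de Sitter space in \cite{BR11,MR13}. Several questions remain.
\begin{itemize}
\item A mode of degree $n\ge2$ resonates with the light rays at first order only if $\nu_n$ is an integer no larger than $n$. Since $\nu_n^2-n^2=(d-1)n-d$, this happens for $d\ge2$ only when $d=n=2$. Question~\ref{q:2} is open for $d\ge3$, where an instability would have to be of higher order.
\item We do not know whether the cascade of Theorem~\ref{thm:turb} can end in a singularity. The focusing at the poles becomes nonlinear beyond the range we control.
\item The threshold for $n$ in Theorem~\ref{thm:periodic} is not explicit, and we say nothing about the stability of the solutions $u_\eps$.
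\end{itemize}

\appendix
\section{Review of zonal harmonics}\label{app}
Integrals are taken with respect to the probability measure on $\Sp^d$. Let $(\cdot)_k$ be the rising factorial, and put
\[ a_k=\frac{(\lambda)_k}{k!}=\frac{k^{\lambda-1}}{\Gamma(\lambda)}\big(1+O(1/k)\big),\qquad b_k=\frac{(2\lambda)_k}{k!}=\frac{k^{2\lambda-1}}{\Gamma(2\lambda)}\big(1+O(1/k)\big). \]
Then $P_n=C_n^\lambda(\cos\sigma)/b_n$, where $C^\lambda_n$ is the Gegenbauer polynomial. We quote the following from \cite[\S6.4 and Theorem~6.8.2]{AAR99}.
\begin{itemize}
\item $h_n=\int P_n^2=\dfrac\lambda{(n+\lambda)b_n}$.
\item $P_n=\sum_{k=0}^np_ke^{i(n-2k)\sigma}$, where $p_k=a_ka_{n-k}/b_n$.
\item $P_\ell P_{\ell'}$ is a convex combination of the $P_{\ell''}$ with $|\ell-\ell'|\le\ell''\le\ell+\ell'$ and $\ell''\equiv\ell+\ell'\bmod2$.
\item (Dougall's formula.) $P_n^2=\sum_{k=0}^nc_kP_{2k}$, where
\[ c_k=\frac{2k+\lambda}{n+k+\lambda}\cdot\frac{a_k^2\,a_{n-k}\,b_{n+k}}{a_{n+k}\,b_n^2}. \]
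\end{itemize}

Since $\lambda\ge\frac12$, the asymptotics of $a_k$ and $b_k$ give
\begin{equation}\label{eq:pc}
p_k\approx\frac1n\Big(\frac{(k+1)(n-k+1)}{n^2}\Big)^{\lambda-1},\qquad c_k\lesssim\frac1{\sqrt{n(n-k+1)}}.
\end{equation}
In particular $p_k^2\lesssim(k+1)^{-1}(n-k+1)^{-1}$.

Next, $\av{P_{2k}}=a_k^2/b_{2k}$. For $k\le n$ the formulas above give
\[ \frac1{h_n}\int P_{2k}P_n^2=\av{P_{2k}}\,\frac{n+\lambda}{n+k+\lambda}\cdot\frac{b_{n+k}\,a_{n-k}}{b_n\,a_{n+k}}. \]
Hence for all $k,n\ge0$
\begin{equation}\label{eq:mean}
\Big|\frac1{h_n}\int P_{2k}P_n^2-\av{P_{2k}}\Big|\lesssim\frac{k+1}{n+1}.
\end{equation}
For $k<n/2$ this follows from the asymptotics, and otherwise from $|P_{2k}|\le1$.

Finally, put $G_k=(2k+\lambda)a_k^2/b_{2k}$. It tends to $G_\infty=2^{2-2\lambda}\Gamma(2\lambda)/\Gamma(\lambda)^2$. The numbers $q_k=c_k^2h_{2k}/h_n$ satisfy, uniformly in $0\le k\le n$,
\begin{equation}\label{eq:q}
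q_k=p_k^2\,G_k\,\frac{(n+\lambda)\,b_{n+k}^2}{(n+k+\lambda)^2a_{n+k}^2\,b_n}=p_k^2\,\frac{G_k}{G_\infty}\Big(\frac{1+k/n}2\Big)^{d-3}\big(1+O(1/n)\big).
\end{equation}
When $d=2$,
\[ \frac{G_{k+1}}{G_k}=\frac{(4k+5)(2k+1)^2}{(4k+1)(2k+2)^2}=1+\frac1{(4k+1)(2k+2)^2}, \]
so $G_k\le G_\infty$.

\end{document}
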